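# Clark theory for arbitrary inner functions on the polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arora, Bickel, Liaw and Sola constructed commuting Clark unitaries on model spaces over the bidisc under two hypotheses. They computed the Taylor spectrum for rational inner functions and generic parameters. We treat every inner function, every dimension and every parameter. The Clark operators are always doubly commuting isometries. We determine their Wold decomposition and their Taylor spectrum, and we decide exactly when they are unitary. For inner functions depending on all variables, the sets of parameters at which unitarity fails are precisely the countable unions of Beurling–Carleson sets. In particular, unitarity holds for almost every parameter.

## 1. Introduction

We write $m$ for normalized Lebesgue measure on any torus, and $P[\mu]$ for the Poisson integral. For holomorphic $b:\mathbb D^n\to\mathbb D$ and $\alpha\in\mathbb T$, the *Clark measure* $\sigma_\alpha[b]$ is the positive measure on $\mathbb T^n$ with
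$$P[\sigma_\alpha[b]]=\operatorname{Re}\frac{\alpha+b}{\alpha-b}=\frac{1-|b|^2}{|\alpha-b|^2}.$$

Throughout, $\phi$ is a nonconstant inner function on $\mathbb D^d$, $d\ge2$, and $\sigma=\sigma_\alpha[\phi]$. The model space $K_\phi=H^2(\mathbb D^d)\ominus\phi H^2(\mathbb D^d)$ has reproducing kernels
$$k_w^\phi=(1-\overline{\phi(w)}\phi)k_w,\qquad k_w(z)=\prod_j(1-\bar w_jz_j)^{-1}.$$
Let $P_\phi$ be the projection onto $K_\phi$, and let $S_jf=P_\phi(z_jf)$ be the compressed shifts. Put
$$R_jf=f|_{z_j=0},\qquad B_jf=\frac{f-R_jf}{z_j},\qquad \vartheta_j=\frac{\bar\alpha B_j\phi}{1-\bar\alpha R_j\phi}.$$

### Previous results

Doubtsov [12] showed that $k_w^\phi\mapsto(1-\alpha\overline{\phi(w)})k_w$ extends to an isometry $J=J_\alpha:K_\phi\to L^2(\sigma)$. Its range is $H^2(\sigma)$, the closure of the analytic polynomials. In one variable $J_\alpha$ is always onto, by Clark's theorem [11]. In several variables the *exceptional set*
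$$\mathcal E(\phi)=\{\alpha\in\mathbb T: J_\alpha\text{ is not onto}\}$$
can be nonempty. Doubtsov gave examples where it is empty, a point, or all of $\mathbb T$.

For rational $\phi$, the set $\mathcal E(\phi)$ was determined on the bidisc by Bickel, Cima and Sola [7] and by Anderson, Bergqvist, Bickel, Cima and Sola [2]. Calzi [9] determined it for rational $\phi$ on all polydiscs.

Arora, Bickel, Liaw and Sola [3] proved the following for $d=2$.

* If $J_\alpha$ is onto and $\vartheta_1,\vartheta_2$ are bounded, then the operators $J^*M_{\zeta_j}J$ are commuting unitaries equal to $S_j+P_\phi P_jM_{\bar\vartheta_j}$. Here $P_j$ projects $L^2(m)$ onto the $H^2$ functions independent of $z_j$.
* If $\phi=\tilde p/p$ is rational and its $\alpha$-level set in $\mathbb T^2$ contains no horizontal or vertical circle, then both hypotheses hold, and the Taylor spectrum of the pair is that level set.

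### New results

Let $[d]=\{1,\dots,d\}$. For $A\subsetneq[d]$, let $\phi_A$ be the function on $\mathbb D^{A^c}$ obtained by setting $z_j=0$ for $j\in A$. Define
$$\tau_A=\text{the singular part of }\sigma_\alpha[\phi_A],\qquad s_j(\alpha)=\|\tau_{\{j\}}\|.$$
Write $m_A$ for Lebesgue measure on $\mathbb T^A$, and $\operatorname{Sp}$ for the Taylor spectrum.

**Theorem 1.** *Let $\phi$ be any nonconstant inner function on $\mathbb D^d$, let $\alpha\in\mathbb T$, and put $V_j=J^*M_{\zeta_j}J$.*

**(a)** *The $V_j$ are commuting isometries, $\vartheta_j\in K_\phi$, and for $f\in K_\phi$,*
$$V_j^*f=B_jf+\vartheta_jR_jf,\qquad (V_jf)(w)=(S_jf)(w)+\langle f,\vartheta_jR_jk^\phi_w\rangle_{H^2}.$$

**(b)** *We have*
$$\operatorname{dist}_{L^2(\sigma)}\big(\bar\zeta_j,H^2(\sigma)\big)^2=s_j(\alpha)=\frac{1-|\phi(0)|^2}{|\alpha-\phi(0)|^2}-\|\vartheta_j\|_{H^2}^2.$$
*The following are equivalent: $J$ is onto; all $V_j$ are unitary; $s_j(\alpha)=0$ for all $j$.*

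**(c)** *There are positive measures $\nu_A$ on $\mathbb T^{A^c}$ such that $\sigma=\sum_{A\subsetneq[d]}m_A\otimes\nu_A$, with mutually singular terms, and*
$$JK_\phi=\bigoplus_{A\subsetneq[d]}H^2(\mathbb T^A)\otimes L^2(\nu_A).$$
*They are determined by the relations $\tau_A=\sum_{A\subseteq B\subsetneq[d]}m_{B\setminus A}\otimes\nu_B$. On the summand indexed by $A$, the operator $V_j$ is a unilateral shift if $j\in A$ and is unitary otherwise. In particular, $V_i^*V_j=V_jV_i^*$ for $i\ne j$.*

**(d)** *The Taylor spectrum is*
$$\operatorname{Sp}(V_1,\dots,V_d)=\bigcup_{A\subsetneq[d]}\overline{\mathbb D}^{A}\times\operatorname{supp}\tau_A .$$
*Its intersection with $\mathbb T^d$ is*
$$\mathcal C_\alpha=\Big\{\zeta\in\mathbb T^d:\liminf_{\mathbb D^d\ni z\to\zeta}|\phi(z)-\alpha|=0\Big\}.$$
*It equals $\mathcal C_\alpha$ if and only if $\alpha\notin\mathcal E(\phi)$.*

Part (a) uses the computation of [3], and it reduces to their formula when $\vartheta_j$ is bounded. The main content is in (b)–(d).

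A closed set $F\subset\mathbb T$ is a *Beurling–Carleson set* if
$$\int_{\mathbb T}\log^+\frac1{\operatorname{dist}(\xi,F)}\,dm(\xi)<\infty.$$
The empty set is allowed. These sets have measure zero.

**Theorem 2.** *Fix $d\geq2$ and $E\subset\mathbb T$. There is an inner function $\phi$ on $\mathbb D^d$, depending on every variable, with $\mathcal E(\phi)=E$ if and only if $E$ is a countable union of Beurling–Carleson sets.*

So if $\phi$ depends on every variable, then for almost every $\alpha$ the $V_j$ are commuting unitaries with Taylor spectrum $\mathcal C_\alpha$. If $\phi$ omits a variable $z_j$, then $\phi_{\{j\}}$ is inner, and $\mathcal E(\phi)=\mathbb T$ by (b).

Theorem 2 has the same form as a theorem of Bergman [4] on the boundary *points* at which a non-extreme self-map of $\mathbb D$ has an angular derivative. Our problem concerns boundary *values* and arbitrary singular parts, and we do not use his result.

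For rational functions, Theorem 1 becomes algebraic.

**Corollary 3.** *Let $\phi=q/p$ be rational inner, with $p,q$ coprime. For every $\alpha\in\mathbb T$, the set $\operatorname{Sp}(V_1,\dots,V_d)$ is the union, over the irreducible factors $\rho$ of $q-\alpha p$, of the sets*
$$\{\lambda\in\overline{\mathbb D}^d:\ \rho(\lambda)=0,\ \text{and }|\lambda_j|=1\text{ whenever }z_j\text{ occurs in }\rho\}.$$
*For $d=2$ this union is $\{\lambda\in\overline{\mathbb D}^2:q(\lambda)=\alpha p(\lambda)\}$.*

## 2. Standard facts

Boundary values are radial. We use two facts from [16, Chapters 2–3]. The boundary function of $P[\mu]$ is a.e. the density of the absolutely continuous part of $\mu$. Also, $\log|f|\in L^1$ for every nonzero $f\in H^2(\mathbb D^n)$.

The first fact gives
$$d\sigma_\alpha[b]_{\rm ac}=\frac{1-|b|^2}{|\alpha-b|^2}\,dm. \tag{1}$$
In particular $\sigma$ is singular, so $\tau_\emptyset=\sigma$.

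Setting $z_j=0$ for $j\in A$ in $P[\sigma]$ shows that
$$\sigma_\alpha[\phi_A]\text{ is the marginal of }\sigma\text{ on }\mathbb T^{A^c}. \tag{2}$$

Let $\pi_j:\mathbb T^d\to\mathbb T^{d-1}$ delete the $j$th coordinate. Choose a Lebesgue null Borel set $N_j$ carrying $\tau_{\{j\}}$, and put $\Gamma_j=\pi_j^{-1}(N_j)$. A result of Ahern [1, Proposition 1], applied to Clark measures by Bergqvist [5], gives
$$\sigma|_{\Gamma_j}=m_{\{j\}}\otimes\tau_{\{j\}}. \tag{3}$$
We recall the proof. Since $P[\sigma]$ is pluriharmonic, $\hat\sigma$ is supported in $\mathbb Z_+^d\cup(-\mathbb Z_+^d)$. So for $k\ge1$ the measure $(\pi_j)_*(\bar\zeta_j^k\sigma)$ has Fourier coefficients supported in $\mathbb Z_+^{d-1}$. By Bochner's version of the F. and M. Riesz theorem it is absolutely continuous, and so it vanishes on $N_j$. Hence the Fourier coefficients of the real measure $\sigma|_{\Gamma_j}$ vanish whenever the $j$th index is nonzero. This is (3).

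Finally, as observed in [9],
$$g\in H^2(\sigma)\cap L^\infty(\sigma)\quad\Longrightarrow\quad gH^2(\sigma)\subset H^2(\sigma). \tag{4}$$
Indeed, $g$ times a polynomial lies in $H^2(\sigma)$, and multiplication by $g$ is continuous.

## 3. Proof of Theorem 1

### Part (a)

The space $H^2(\sigma)=JK_\phi$ is invariant under the commuting unitaries $M_{\zeta_j}$. Hence the $V_j$ are commuting isometries.

Let $u=1-\bar\alpha\phi$, and let $Ch(z)=\int h\,\overline{k_z}\,d\sigma$ be the Cauchy transform. Pairing with kernels gives $J^*h=u\,Ch$. Comparing Taylor coefficients gives $C(\bar\zeta_jh)=B_jCh$. Therefore
$$V_j^*f=J^*(\bar\zeta_jJf)=uB_j(f/u)=B_jf+\frac{R_ju-u}{z_jR_ju}R_jf=B_jf+\vartheta_jR_jf.$$

Expanding $P[\sigma]=\operatorname{Re}(2/u-1)$ in a power series shows that $C1-1/u$ is constant. Hence
$$J^*\bar\zeta_j=uB_j(1/u)=\vartheta_j, \tag{5}$$
and in particular $\vartheta_j\in K_\phi$. The formula for $V_j$ follows from $(V_jf)(w)=\langle f,V_j^*k_w^\phi\rangle$ and $S_j^*=B_j|_{K_\phi}$.

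### Part (b)

Put $a=\phi_{\{j\}}$ and $\zeta'=\pi_j\zeta$. For a.e. $\zeta'$, the function $\zeta_j\mapsto\phi(\zeta)$ is unimodular and has mean $a(\zeta')$. Thus
$$\int_{\mathbb T}|\vartheta_j(\zeta)|^2\,dm(\zeta_j)=\frac{\int_{\mathbb T}|\phi(\zeta)-a(\zeta')|^2\,dm(\zeta_j)}{|\alpha-a(\zeta')|^2}=\frac{1-|a(\zeta')|^2}{|\alpha-a(\zeta')|^2}. \tag{6}$$
By (1) and (2), integration in $\zeta'$ gives
$$\|\vartheta_j\|^2=\sigma(\Gamma_j^c)=\|\sigma\|-s_j(\alpha).$$

Let $\Pi=JJ^*$ be the projection onto $H^2(\sigma)$. By (3), $\bar\zeta_j1_{\Gamma_j}$ is orthogonal to all analytic polynomials. So (5) gives
$$\|\Pi(\bar\zeta_j1_{\Gamma_j^c})\|^2=\|\Pi\bar\zeta_j\|^2=\|\vartheta_j\|^2=\sigma(\Gamma_j^c)=\|\bar\zeta_j1_{\Gamma_j^c}\|^2 .$$
A projection preserves the norm only of vectors in its range. We conclude that
$$\Pi\bar\zeta_j=\bar\zeta_j1_{\Gamma_j^c}\in H^2(\sigma). \tag{7}$$
Since $\|\sigma\|=P[\sigma](0)$, this proves the identities in (b).

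If $J$ is onto, the $V_j$ are unitary. If $V_j$ is unitary, then $1\in\zeta_jH^2(\sigma)$, so $s_j(\alpha)=0$. If all $s_j(\alpha)$ vanish, then $H^2(\sigma)$ contains every $\bar\zeta_j$. By (4) it then contains every trigonometric polynomial, so $J$ is onto.

### Part (c)

Partition $\mathbb T^d$ into the sets
$$Y_A=\bigcap_{j\in A}\Gamma_j\cap\bigcap_{j\notin A}\Gamma_j^c,\qquad A\subset[d].$$

*Step 1: $\sigma|_{Y_A}$ is a product.* A finite positive measure $\mu$ on $\mathbb T^d$ has only one splitting $\mu=\mu'+\mu''$ into positive measures with $(\pi_j)_*\mu'$ absolutely continuous and $(\pi_j)_*\mu''$ singular. Indeed, given two splittings, take a null set $N$ carrying both singular marginals. Both second summands then equal $\mu|_{\pi_j^{-1}N}$. By uniqueness, a rotation of $\mathbb T^d$ that preserves $\mu$ also preserves $\mu'$ and $\mu''$.

If $\mu=\sigma|_Y$ for a Borel set $Y$, the splitting is $\sigma|_{Y\setminus\Gamma_j}+\sigma|_{Y\cap\Gamma_j}$. Fix $i\in A$. By (3), $\sigma|_{\Gamma_i}$ is invariant under rotations of $\zeta_i$. Splitting successively with respect to the other indices shows that $\sigma|_{Y_A}$ is invariant too.

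This holds for all $i\in A$, so $\sigma|_{Y_A}=m_A\otimes\nu_A$ for some positive $\nu_A$. The term with $A=[d]$ vanishes because $\sigma$ is singular.

*Step 2: the range of $J$.* Multiplying (7) by $\zeta_j$ shows that $1_{\Gamma_j^c}$, and hence $1_{\Gamma_j}$, lies in $H^2(\sigma)$. By (4),
$$H^2(\sigma)=\bigoplus_A1_{Y_A}H^2(\sigma).$$
The summand indexed by $A$ is the closure of the analytic polynomials in $L^2(m_A\otimes\nu_A)$. By (7) and (4), it is invariant under multiplication by $\bar\zeta_j$ for $j\notin A$. It is therefore the closed span of all $\zeta^n$, $n\in\mathbb Z^d$, with $n_j\ge0$ for $j\in A$. This span is $H^2(\mathbb T^A)\otimes L^2(\nu_A)$. The assertions about $V_j$ follow.

*Step 3: the measures $\tau_A$.* Put $\tau=\sum_{B\supseteq A}m_{B\setminus A}\otimes\nu_B$. Then $m_A\otimes\tau$ is the restriction of $\sigma$ to $\bigcap_{j\in A}\Gamma_j$, so $\tau$ is singular.

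The rest of $\sigma$ has absolutely continuous marginal on $\mathbb T^{A^c}$. To see this, let $M\subset\mathbb T^{A^c}$ be null and let $j\in A$. Then $\sigma((\mathbb T^A\times M)\setminus\Gamma_j)=0$, because $(\pi_j)_*(\sigma|_{\Gamma_j^c})$ is absolutely continuous. By (2), $\tau=\tau_A$. These relations determine the $\nu_A$ by downward induction on $A$.

### Part (d)

We use these basic properties of the Taylor spectrum [18] of a commuting tuple $T$.

* It is closed, and the spectrum of a finite direct sum is the union of the spectra.
* If $\sum_jC_j(T_j-\lambda_j)=I$ in a commutative algebra of operators containing the $T_j$, then $\lambda\notin\operatorname{Sp}T$.
* If the row operator $(T_1-\lambda_1,\dots,T_d-\lambda_d)$ is not onto, then $\lambda\in\operatorname{Sp}T$.

Let $T$ be the tuple of coordinate multiplications on $H^2(\mathbb T^A)\otimes L^2(\nu_A)$. If some $|\lambda_j|>1$, then $\lambda\notin\operatorname{Sp}T$. The same is true if $\lambda_{A^c}\notin\operatorname{supp}\nu_A$. In that case take $C_j=0$ for $j\in A$, and for $j\notin A$ let $C_j$ be multiplication by
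$$\frac{\overline{\zeta_j-\lambda_j}}{\sum_{i\notin A}|\zeta_i-\lambda_i|^2}.$$

Conversely, let $\lambda\in\mathbb D^A\times\operatorname{supp}\nu_A$. Let $U_n$ be neighbourhoods shrinking to $\lambda_{A^c}$, and let $f_n$ be the normalization of $k_{\lambda_A}\otimes1_{U_n}$. Then $(T_j-\lambda_j)^*f_n\to0$ for all $j$, so the row operator is not onto. Taking the closure, we get $\operatorname{Sp}T=\overline{\mathbb D}^A\times\operatorname{supp}\nu_A$.

By (c), $\operatorname{supp}\tau_A=\bigcup_{B\supseteq A}\mathbb T^{B\setminus A}\times\operatorname{supp}\nu_B$. The formula for the spectrum follows.

Since $m_A\otimes\tau_A\le\sigma=\tau_\emptyset$, the spectrum meets $\mathbb T^d$ exactly in $\operatorname{supp}\sigma$. It lies in $\mathbb T^d$ exactly when $\nu_A=0$ for all $A\neq\emptyset$, that is, when $J$ is onto.

It remains to show $\operatorname{supp}\sigma=\mathcal C_\alpha$, which is a standard reflection argument. Let $H=(\alpha+\phi)/(\alpha-\phi)$. Then $\zeta\notin\mathcal C_\alpha$ exactly when $H$ is bounded in $\mathbb D^d$ near $\zeta$.

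If $H$ is bounded near $\zeta$, then $P[\sigma](r\,\cdot)\to0$ boundedly and a.e. near $\zeta$. Hence $\zeta\notin\operatorname{supp}\sigma$.

Now suppose $\zeta\notin\operatorname{supp}\sigma$. Consider $H$ on $\mathbb D^d$ and $-\overline{H(1/\bar z_1,\dots,1/\bar z_d)}$ on $\{\min_j|z_j|>1\}$. Since $H$ has bounded Taylor coefficients, both functions have distributional boundary values on $\mathbb T^d$. These differ by $2\sigma$, so they agree near $\zeta$. By the distributional edge-of-the-wedge theorem [17], two such functions extend to one holomorphic function in a neighbourhood of $\zeta$. So $H$ is bounded near $\zeta$. ∎

## 4. Proof of Corollary 3

Write $Z(\cdot)$ for zero sets and put $r=q-\alpha p$. This polynomial has no zeros in $\mathbb D^d$. Let $r_A$ be the product of the irreducible factors of $r$ that involve no $z_j$ with $j\in A$. By Theorem 1(d), it suffices to prove
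$$\operatorname{supp}\tau_A=Z(r_A)\cap\mathbb T^{A^c}. \tag{8}$$

We use the slice formula $\sigma=\int_{\mathbb T^d}\sigma_\zeta\,dm(\zeta)$ from [12, §2]. Here $\sigma_\zeta$ is the Clark measure of $t\mapsto\phi(t\zeta)$, placed on the circle $\mathbb T\zeta$.

If $Y\subset\mathbb C^d$ is algebraic of codimension at least two, then the cone $\mathbb C\cdot Y$ lies in a proper algebraic set. So for a.e. $\zeta\in\mathbb T^d$ we have $t\zeta\notin Y$ for all $t\ne0$. In particular $\sigma(Y\cap\mathbb T^d)=0$.

Apply this to $Y=Z(p)\cap Z(q)$, and recall that $|p|=|q|$ on $\mathbb T^d$. For a.e. $\zeta$, the function $\phi(t\zeta)$ is a nonconstant finite Blaschke product, and its $\alpha$-points are exactly the zeros of $r(t\zeta)$. For these $\zeta$, all such zeros are unimodular, and $\sigma_\zeta$ consists of positive atoms at exactly the points of $Z(r)\cap\mathbb T\zeta$. Thus $\operatorname{supp}\sigma\subset Z(r)$.

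It follows that $\mathbb T^A\times\operatorname{supp}\tau_A\subset Z(r)$. Hence all coefficients of $r$, viewed as a polynomial in $(z_j)_{j\in A}$, vanish on $\operatorname{supp}\tau_A$. Dividing by their greatest common divisor shows that their common zero set is $Z(r_A)\cup Y'$, with $Y'$ of codimension at least two. Since $m_A\otimes\tau_A\le\sigma$, the set $Y'$ has no $\tau_A$-mass. This proves "$\subset$" in (8).

For the other inclusion, let $\eta\in\mathbb T^d$ satisfy $r_A(\eta)=0$, and let $U$ be a neighbourhood of $\eta_{A^c}$ in $\mathbb T^{A^c}$. The polynomial $r_A(t\eta)$ vanishes at $t=1$ but not at $t=0$. By Hurwitz's theorem, $r_A(t\zeta)$ has a zero near $1$ for all $\zeta$ near $\eta$. For a.e. such $\zeta$, this zero gives an atom of $\sigma_\zeta$. Hence $\sigma(\mathbb T^A\times(U\cap Z(r_A)))>0$. Since $U\cap Z(r_A)$ is Lebesgue null, (2) gives $\tau_A(U)>0$. This proves (8).

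Finally let $d=2$, and suppose that an irreducible factor $\rho$ vanishes at $(\lambda,\xi)\in\mathbb D\times\mathbb T$. Hurwitz's theorem, applied to $\rho(\cdot,t\xi)$ as $t\uparrow1$, gives $\rho(\cdot,\xi)\equiv0$. So $\rho$ is a constant multiple of $z_2-\xi$. This and the symmetric statement give the last assertion. ∎

## 5. Theorem 2: necessity

The next lemma is a non-asymptotic form of the classical link, going back to Boole, between singular mass and the distribution of a Herglotz integral.

**Lemma 4.** *Let $a:\mathbb D^n\to\mathbb D$ be holomorphic, and let $s(\alpha)$ be the mass of the singular part of $\sigma_\alpha[a]$. Then*
$$t\,s(\alpha)\le14\,m\{|a-\alpha|<t\}\qquad\text{for }0<t\le1-|a(0)|.$$

*Proof.* Put $H=(\alpha+a)/(\alpha-a)$ and $y=2/t$, so that $|H(0)|\le y$. On $\{\operatorname{Re}w\ge0\}$ let
$$\ell(w)=7y\operatorname{Re}\frac{w-y}{w+y}=7y\,\frac{|w|^2-y^2}{|w+y|^2}.$$
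This harmonic function is at most $7y$, and it is nonpositive for $|w|\le y$. On $|w|=2y$ it satisfies $\ell(w)\ge7y/3>\operatorname{Re}w$.

Define $L(w)=\max(\operatorname{Re}w,\ell(w))$ for $|w|\le2y$, and $L(w)=\ell(w)$ otherwise. Then $L$ is continuous, and it is subharmonic in the open half-plane. Also $0\le L\le7y$, and $L(w)=\operatorname{Re}w$ for $|w|\le y$.

The function $L\circ H$ is bounded and plurisubharmonic. The sub-mean inequality and dominated convergence give
$$\operatorname{Re}H(0)=L(H(0))\le\int L\circ H\,dm\le\int\operatorname{Re}H\,dm+7y\,m\{|H|>y\}.$$
By (1), $s(\alpha)=\operatorname{Re}H(0)-\int\operatorname{Re}H\,dm$. Finally, $|H|>y$ implies $|a-\alpha|<t$. ∎

Suppose that $\phi$ depends on $z_j$. Write $\phi=\sum_{k\ge0}a_kz_j^k$, with $a=a_0=\phi_{\{j\}}$. Some $a_k$ with $k\ge1$ is nonzero. By Parseval's identity, $1-|a|^2\ge|a_k|^2$ a.e. on $\mathbb T^{d-1}$. Hence
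$$\log(1-|a|)\in L^1. \tag{9}$$

By (1) and Fatou's lemma, $s_j$ is upper semicontinuous. So $F=\{\alpha:s_j(\alpha)\ge\delta\}$ is closed for each $\delta>0$.

Let $0<t\le t_0=1-|a(0)|$. Choose a maximal set $\alpha_1,\dots,\alpha_N\in F$ with mutual distances at least $2t$. The sets $\{|a-\alpha_i|<t\}$ are disjoint subsets of $\{1-|a|<t\}$. Lemma 4 therefore gives
$$Nt\delta\le14\,m\{1-|a|<t\}.$$
The set $\{\xi\in\mathbb T:\operatorname{dist}(\xi,F)<t\}$ is covered by the $N$ arcs $\{|\xi-\alpha_i|<3t\}$, each of measure at most $3t/2$. Thus
$$m\{\operatorname{dist}(\cdot,F)<t\}\le\frac{21}{\delta}\,m\{1-|a|<t\}.$$
Integrating against $dt/t$ over $(0,t_0)$ and using (9), we obtain
$$\int_{\mathbb T}\log^+\frac{t_0}{\operatorname{dist}(\xi,F)}\,dm\le\frac{21}\delta\int_{\mathbb T^{d-1}}\log^+\frac{t_0}{1-|a|}\,dm<\infty .$$
So $F$ is a Beurling–Carleson set. By Theorem 1(b), $\mathcal E(\phi)=\bigcup_{j}\bigcup_{k\ge1}\{s_j\ge1/k\}$. This proves necessity.

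## 6. Theorem 2: sufficiency

We first build a function of one variable whose Clark measures have singular parts at prescribed parameters. We then extend it to an inner function on the bidisc.

### 6.1. A function of one variable

**Proposition 5.** *Let $E$ be a countable union of Beurling–Carleson sets. There is a holomorphic $a:\mathbb D\to\mathbb D$ with $\log(1-|a|)\in L^1(\mathbb T)$ such that $\sigma_\alpha[a]$ has a nonzero singular part exactly when $\alpha\in E$.*

*Proof.* If $E=\emptyset$, take $a=0$. Otherwise write $E=\bigcup_{n\geq1}F_n$ with nonempty Beurling–Carleson sets $F_n$.

*Step 1: unwrapping $E$ to a closed set.* Let $X_n=\{x\in[0,2\pi]:e^{ix}\in F_n\}$. The function $\log^+(1/\operatorname{dist}(x,X_n))$ is integrable on $\mathbb R$ and supported in $[-1,2\pi+1]$. If the integers $k_n$ increase fast enough, then $X=\bigcup_n(X_n+2\pi k_n)$ is closed, $\{e^{ix}:x\in X\}=E$, and
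$$\int_{\mathbb R}\log^+\frac1{\operatorname{dist}(x,X)}\,\frac{dx}{1+x^2}<\infty. \tag{10}$$

Let $\beta(s)=s^2/(1+s^2)$ and $\beta(\infty)=1$. Put $h=0$ on $X$. On each component $(x_-,x_+)$ of $\mathbb R\setminus X$, put
$$h(x)=\varepsilon\,\beta(x-x_-)\,\beta(x_+-x).$$
Then
$$\varepsilon\beta(\operatorname{dist}(x,X))^2\le h(x)\le\varepsilon\beta(\operatorname{dist}(x,X)). \tag{11}$$
On each component $|h'|,|h''|\le C\varepsilon$ with $C$ absolute, and $h'$ tends to $0$ at finite endpoints. By (11), $h'=0$ on $X$. So $h'$ is $C\varepsilon$-Lipschitz on $\mathbb R$.

*Step 2: a Pick function with small derivative.* On the upper half-plane $\mathbb H$ define
$$G(w)=\frac1\pi\int_{\mathbb R}\Big(\frac1{x-w}-\frac{x}{1+x^2}\Big)h(x)\,dx .$$
Its imaginary part is the Poisson integral of $h$. Since $\int_{\mathbb R}(s-iv)^{-2}ds=0$ for $v>0$,
$$G'(u+iv)=\frac1\pi\int_{\mathbb R}\frac{h(u+s)-h(u)}{(s-iv)^2}\,ds.$$
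We have
$$|h(u+s)-h(u)-h'(u)s1_{\{|s|<1\}}|\le C\varepsilon\min(s^2,1)$$
and
$$\Big|\int_{-1}^1\frac{s\,ds}{(s-iv)^2}\Big|=\int_{-1}^1\frac{2vs^2\,ds}{(s^2+v^2)^2}\le\pi.$$
Hence we can fix $\varepsilon>0$ so that $|G'|\le1/4$ on $\mathbb H$. Then $G$ extends to a $\frac14$-Lipschitz function on $\overline{\mathbb H}$, with $\operatorname{Im}G=h$ on $\mathbb R$.

*Step 3: inversion.* We borrow the subordination equation of free probability (compare [6]). For $z\in\overline{\mathbb H}$, the contraction $w\mapsto z+G(w)$ of $\overline{\mathbb H}$ has a unique fixed point
$$\omega(z)=z+G(\omega(z)).$$
The iterates starting from $w=z$ converge locally uniformly, so $\omega$ is holomorphic in $\mathbb H$. The equation shows that $\omega$ is $\frac43$-Lipschitz and that $\operatorname{Im}\omega(z)\ge\operatorname{Im}z$.

For real $x$, write $\omega(x)=u(x)+iv(x)$. The function $u(x)-x$ is $\frac13$-Lipschitz, so $u$ is a bi-Lipschitz homeomorphism of $\mathbb R$. Also $v=\operatorname{Im}G(u+iv)$, so $|v-h(u)|\le v/4$. Thus
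$$\tfrac45h(u(x))\le v(x)\le\tfrac43h(u(x)). \tag{12}$$

*Step 4: the function $a$.* Let $\kappa(z)=i(1+z)/(1-z)$ and $a=\exp(i\,\omega\circ\kappa)$. Then $a$ maps $\mathbb D$ into $\mathbb D$, is locally Lipschitz on $\overline{\mathbb D}\setminus\{1\}$, and has radial limit $0$ at $1$.

At the boundary point $\kappa^{-1}(x)$ we have $a=e^{iu(x)-v(x)}$. The map $\kappa$ carries $m$ to $dx/(\pi(1+x^2))$. So (10)–(12) and the bi-Lipschitz change of variable $x\mapsto u(x)$ give $\log(1-|a|)\in L^1$. By (11) and (12), the set of unimodular radial limits of $a$ is exactly $E$.

The singular part of $\sigma_\alpha[a]$ is carried by the points where $a$ has radial limit $\alpha$ [10, Chapter 9]. It therefore vanishes for $\alpha\notin E$.

If $\alpha\in E$, choose $\xi\in\mathbb T\setminus\{1\}$ with $a(\xi)=\alpha$. Then $|a(r\xi)-\alpha|\le C_\xi(1-r)$. The Herglotz formula and dominated convergence give
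$$2\sigma_\alpha[a](\{\xi\})=\lim_{r\uparrow1}\,(1-r)\left|\frac{\alpha+a(r\xi)}{\alpha-a(r\xi)}\right|>0.\qquad∎$$

### 6.2. Inner extension to the bidisc

We use two factorization theorems on the circle.

* **Douglas–Rudin [13].** Every unimodular function in $L^\infty(\mathbb T)$ is a uniform limit of quotients of inner functions.
* **Bourgain [8].** Every $U\in L^\infty(\mathbb T)$ with $\log|U|\in L^1$ can be written as $g\bar h$ with $g,h\in H^\infty$.

**Lemma 6.** *Let $W\geq0$ on $\mathbb T$, with $W\in L^1$ and $\log W\in L^1$. Then $W=\sum_{n\ge1}w_n$, where $w_n\ge0$ and there are inner functions $\theta_n$ with $\theta_nw_n\in zH^1$.*

*Proof.* It suffices to find $w$ and an inner $\theta$ with $W/4\le w\le3W/4$ and $\theta w\in zH^1$. Indeed, $W-w$ then satisfies the same hypotheses, and we can iterate. The $n$th remainder is at most $(3/4)^nW$.

Write $W=|f|^2$ with $f\in H^2$ outer. By Bourgain's theorem, $\bar f/f=g\bar h$ with $g,h\in H^\infty$. Since $|gh|=1$ a.e., both $|g|$ and $|h|$ are bounded below on $\mathbb T$. So $h=I_0O$ with $I_0$ inner and $1/O\in H^\infty$. From $\bar f\bar g=f/h$ we get
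$$I_0\,W|g|^2=f^2g/O\in H^1.$$

The bounded real function $1/(2|g|^2)$ can be written as $M\operatorname{Re}U$, with $M>0$ constant and $U$ unimodular. By the Douglas–Rudin theorem there are inner $I_1,I_2$ such that $\psi=M\operatorname{Re}(I_1\bar I_2)$ satisfies $1/4\le|g|^2\psi\le3/4$. Moreover,
$$I_1I_2\psi=M(I_1^2+I_2^2)/2\in H^\infty.$$
Take $w=W|g|^2\psi$ and $\theta=zI_0I_1I_2$. ∎

The next proposition is a converse to (9). The idea of replacing an absolutely continuous measure by singular measures on graphs follows Rudin [16, §2.4].

**Proposition 7.** *Let $a:\mathbb D\to\mathbb D$ be holomorphic with $\log(1-|a|)\in L^1$. There is an inner function $\phi$ on $\mathbb D^2$, depending on both variables, with*
$$\phi(0,z_2)=a(z_2),\qquad \phi(z_1,0)=a(0).$$

*Proof.* Write $\sigma_1[a]=Wm+\mu$ with $\mu$ singular. By (1), $W=(1-|a|^2)/|1-a|^2$, so $W$ and $\log W$ are integrable. Take $w_n,\theta_n$ from Lemma 6 and let $g_n=\theta_nw_n\in zH^1$. Define
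$$Q(z_1,z_2)=\sum_n\frac{2z_1g_n(z_2)}{1-z_1\theta_n(z_2)},\qquad H(z_1,z_2)=\frac{1+a(z_2)}{1-a(z_2)}+Q(z_1,z_2).$$
Since $\sum_n\|g_n\|_1=\|W\|_1$, the series converges locally uniformly on $\mathbb D^2$. For fixed $z_1$ it also converges in $H^1$.

Let $P_z$ denote the Poisson kernel of the disc. For fixed $z_1$ and a.e. $\xi\in\mathbb T$,
$$\operatorname{Re}Q(z_1,\xi)=\sum_nw_n(\xi)\Big(\operatorname{Re}\frac{1+z_1\theta_n(\xi)}{1-z_1\theta_n(\xi)}-1\Big)=\sum_nw_n(\xi)P_{z_1}\big(\overline{\theta_n(\xi)}\big)-W(\xi).$$
An $H^1$ function is the Poisson integral of its boundary values. Hence
$$\operatorname{Re}H(z_1,z_2)=P[\mu](z_2)+\sum_n\int_{\mathbb T}P_{z_1}\big(\overline{\theta_n(\xi)}\big)P_{z_2}(\xi)\,w_n(\xi)\,dm(\xi).$$
The right side is the Poisson integral of a nonzero finite positive measure on $\mathbb T^2$. This measure is the sum of $m\otimes\mu$ and of measures carried by the graphs $\zeta_1=\overline{\theta_n(\zeta_2)}$, so it is singular.

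Thus $\operatorname{Re}H>0$ in $\mathbb D^2$, and $\operatorname{Re}H$ has radial limit $0$ a.e. The function $\phi=(H-1)/(H+1)$ satisfies $0<1-|\phi|^2\le4\operatorname{Re}H$, so it is inner.

Since $Q$ vanishes when $z_1z_2=0$, the function $\phi$ has the stated restrictions. Neither restriction is inner, so $\phi$ depends on both variables. ∎

### 6.3. Completion of the proof

Given $E$, take $a$ from Proposition 5 and $\phi$ from Proposition 7. Then $s_1(\alpha)>0$ exactly for $\alpha\in E$. Also $s_2\equiv0$, because $\phi(z_1,0)$ is constant. By Theorem 1(b), $\mathcal E(\phi)=E$.

For $d>2$, put $\Phi(z)=\phi(z_1,z_2z_3\cdots z_d)$. This substitution preserves $H^2$ norms. So $|\Phi|\le1$ and $\|\Phi\|_2=1$, and $\Phi$ is an inner function depending on every variable.

The function $\vartheta_1$ for $\Phi$ is obtained from the one for $\phi$ by the same substitution. By Theorem 1(b), $s_1$ is therefore unchanged. For $j\ge2$ the function $\Phi_{\{j\}}$ is constant, so $s_j\equiv0$. Hence $\mathcal E(\Phi)=E$. ∎

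## 7. Two examples

**Unitarity for every $\alpha$, with $\vartheta_1$ never bounded.** With $\kappa$ as above, consider the inner function
$$\phi(z_1,z_2)=\exp\Big(i\kappa(z_2)-\frac{i}{\kappa(z_1)+\kappa(z_2)}\Big).$$
We have $|\phi(z_1,0)|\le e^{-1}$. The function $a=\phi(0,\cdot)$ has radial limit $0$ at $1$. At $\kappa^{-1}(x)$ it has modulus $e^{-1/(1+x^2)}$ and argument $x-x/(1+x^2)$. Neither restriction has a unimodular radial limit, so $\mathcal E(\phi)=\emptyset$.

For each $\alpha$ there are points $x_n\to\infty$ at which $a/|a|=\alpha$. At these points $(1-|a|^2)/|\alpha-a|^2\to\infty$. By continuity in $x$ and (6), $\vartheta_1$ is unbounded. So the hypotheses of [3] fail for every $\alpha$, while Theorem 1 gives commuting unitaries with spectrum $\mathcal C_\alpha$ for every $\alpha$.

**The largest possible spectrum.** Let $\nu$ be a singular probability measure on $\mathbb T$ with full support. Put
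$$H(z)=\sum_{j=1}^d\int_{\mathbb T}\frac{\xi+z_j}{\xi-z_j}\,d\nu(\xi),\qquad\phi=\frac{H-1}{H+1}.$$
Then $\phi$ is inner. For $\alpha=1$ we have $\tau_{[d]\setminus\{j\}}=\nu$ for each $j$. By Theorem 1(d), the Taylor spectrum is the entire topological boundary of $\mathbb D^d$.

In general, Theorem 1(c) identifies explicitly the Wold decomposition that exists abstractly for any doubly commuting isometries [14, 15].
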